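\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{ex}{Example}[section]
\newtheorem{mtheorem}{Theorem}

\title[Generic attractors of set-valued dynamical systems]{Generic attractors\\ of set-valued dynamical systems:\\ persistence and Morse--Smale boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the minimal invariant sets of a typical diffeomorphism with bounded additive noise, making no assumption on their boundaries. The main result is a theorem of Peixoto type. For every $2\le r\le\infty$ and a $C^r$-open and dense set of planar systems, each minimal invariant set is a persistent attractor, and the boundary map has Morse--Smale dynamics over its boundary. Generically the boundary consists of $C^r$ arcs of projected unstable manifolds, meeting in wedges that accumulate only at finitely many sinks. The proof rests on a $C^r$ closing lemma for the boundary map. We also show that persistence of all minimal invariant sets holds on a $C^2$-open and dense set in every dimension, and that for each planar diffeomorphism it holds outside a set of noise amplitudes of dimension at most $3/4$.
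\end{abstract}

\maketitle

\section{Introduction-Main Results}

By a \emph{system} we mean a pair $(f,\e)$, where $\e>0$ and $f$ is a diffeomorphism of $\R^d$, $d\ge2$, with locally Lipschitz derivative. It acts on nonempty compact sets by
\[
F(A)=F_{f,\e}(A):=\{y\in\R^d: d(y,f(A))\le\e\}.
\]
Such a set $A$ is \emph{forward invariant} if $F(A)\subset A$, \emph{trapping} if $F(A)\subset\Int A$, and \emph{invariant} if $F(A)=A$. An invariant set containing no other one is \emph{minimal}. Minimal invariant sets are the supports of the ergodic stationary measures of $f$ with noise uniformly distributed in the $\e$-ball \cite{ZH}, and they correspond to the invariant control sets of control theory \cite{CK}. They can jump in the Hausdorff metric $d_H$, or disappear, when the system is varied \cite{LRR}. Two basic questions are whether a typical system is away from all such bifurcations, and what its minimal invariant sets look like.

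Zmarrou and Homburg \cite{ZH} proved that the supports of stationary measures vary continuously at a residual set of random diffeomorphisms, and obtained an open and dense set in dimension one. In continuous time on surfaces there is a detailed theory, due to Davydov \cite{Dav} and to Homburg and Young \cite{HY}. For maps in dimension $d\ge2$, Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev \cite{K} introduced the \emph{boundary map} of $\R^d\times S^{d-1}$,
\[
\beta(x,m):=(f(x)+\e n,\,n),\qquad n=\lambda(x,m)f'(x)^{-T}m,\qquad \lambda(x,m):=|f'(x)^{-T}m|^{-1}.
\]
They showed that a minimal invariant set persists if its boundary is $C^2$ and $\beta$ is normally hyperbolic at the outer normal bundle. Boundaries need not be smooth, however. For the H\'enon map, Lamb, Rasmussen and Tey \cite{LRT} numerically found boundaries made of pieces of unstable manifolds of finitely many periodic orbits of $\beta$, with corners (\emph{wedges}) and infinite cascades of wedges converging to sinks. General $\e$-neighbourhoods can be far more singular \cite{LRTi1}, and even nowhere smooth \cite{LRTi2}. The main result of this paper (Theorem \ref{thm:3} below) is that the picture observed in \cite{LRT} is the generic one in the plane.

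For an invariant set $M$ we replace the normal bundle by the compact set
\[
\Lambda=\Lambda(M):=\{(y,n)\in\R^d\times S^{d-1}:\ d(y,f(M))=\e,\ y-\e n\in f(M)\}.
\]
It satisfies $\beta^{-1}\Lambda\subset\Lambda$. Let $\pi(y,n)=y$, and put
\[
\cA:=\bigcap_{k\ge0}\beta^{-k}\Lambda,\qquad \chi(M):=\max_\mu\int\log\lambda\,d\mu,
\]
where $\mu$ runs over the $\beta$-invariant probability measures on $\cA$. We call $M$ \emph{contracting} if $\chi(M)<0$. We call it \emph{regular} if there is no $y$ for which the convex hull of $\{n:(y,n)\in\Lambda\}$ contains $0$. The first result identifies contraction as the exact condition for Lipschitz persistence.

\begin{mtheorem}\label{thm:1}
Let $M$ be a minimal invariant set of $(f,\e)$. If $M$ is contracting, then it attracts a neighbourhood exponentially, and under $C^1$-small perturbations it has a unique continuation, which is minimal and depends Lipschitz continuously on $(f,\e)$. If $M$ is also regular, then it has Lipschitz boundary and is ambient isotopic to its continuations. If $M$ is not contracting, then it has no continuation that is Lipschitz in $\e$.
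\end{mtheorem}

A precise version is proved in Section \ref{sec:3} (Theorem \ref{thm:persist}). The condition $\chi<0$ is the counterpart of the criterion of Ruan, Wang and Yan \cite{RWY} for asymptotic stability in contact Hamilton--Jacobi equations, and $\cA$ plays the role of an Aubry set in weak KAM theory (cf.~\cite{Zav}).

The second result says that this condition is typical. For a compact set $Q\subset\R^d$ and $2\le r\le\infty$, let $\mathcal D^r(Q)$ be the space of systems with $f\in C^r$ for which $Q$ is trapping, with the Whitney $C^r$ topology on $f$.

\begin{mtheorem}\label{thm:2}
\begin{itemize}
\item[(a)] For every $d\ge2$, the systems whose minimal invariant sets in $Q$ are all contracting form an open and dense subset of $\mathcal D^2(Q)$.
\item[(b)] Let $f$ be any $C^2$-diffeomorphism of $\R^2$, and let $Q\subset\R^2$ and $I\subset(0,\infty)$ be compact. The set of $\e\in I$ for which some minimal invariant set in $Q$ is not contracting or not regular has upper box dimension at most $3/4$.
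\end{itemize}
\end{mtheorem}

In particular, discontinuous changes of minimal invariant sets occur only on a nowhere dense subset of $\mathcal D^2(Q)$. The proof is given in Section \ref{sec:4}. To state the main result we need one more notion.

\begin{definition}\label{def:MS}
A contracting and regular minimal invariant set of a planar $C^2$ system has \emph{Morse--Smale boundary} if
\begin{itemize}
\item[(i)] $\Lambda$ contains finitely many periodic orbits of $\beta$, each a hyperbolic sink or a hyperbolic saddle with one-dimensional unstable manifold,
\item[(ii)] every other point of $\Lambda$ lies on the unstable manifold of one of these saddles, and
\item[(iii)] every non-periodic orbit that stays in $\Lambda$ converges to one of these sinks.
\end{itemize}
\end{definition}

\begin{mtheorem}\label{thm:3}
Let $d=2$ and $2\le r\le\infty$. For an open and dense set of systems in $\mathcal D^r(Q)$, every minimal invariant set $M\subset Q$ has Morse--Smale boundary.

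For a residual set of these systems the following also holds. Near every point that is not the projection of one of the finitely many sinks in $\Lambda$, the boundary $\partial M$ is either a $C^r$ arc or a wedge formed by two $C^r$ arcs meeting transversally.
\end{mtheorem}

Thus wedges can accumulate only at the projected sinks, where $\partial M$ still has a tangent line (Lemma \ref{lem:geom}). No hypothesis is made on the dynamics of $f$, which may be chaotic and non-hyperbolic, and $\e$ need not be small.

As in Peixoto's theorem \cite{Pei}, the central point is to remove non-periodic recurrence. The boundary map induces a monotone map of finitely many circles, and we have to change its rotation number when this is irrational. One cannot simply compose with a rotation, because the circles are only Lipschitz, they move with the system, and only $f$ may be perturbed. The closing lemma (Proposition \ref{prop:closing}) constructs a smooth perturbation which pushes all boundary orbits in the same direction, while displacing the boundary near these orbits by a much smaller amount. Theorem \ref{thm:3} is deduced from it in Section \ref{sec:6}.

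Theorem \ref{thm:2}(b) requires no perturbation of $f$, so it applies to concrete maps.

\begin{ex}
Let $f(x_1,x_2)=(1-ax_1^2+x_2,\,bx_1)$ with $b\neq0$. For all $\e>0$ outside a set of Hausdorff dimension at most $3/4$, every minimal invariant set is an exponential attractor bounded by finitely many Lipschitz Jordan curves. It persists up to isotopy and depends Lipschitz continuously on $(a,b,\e)$.
\end{ex}
\begin{proof}
Apply Theorem \ref{thm:2}(b) to exhausting sequences of sets $Q$ and $I$, and then Theorem \ref{thm:1}.
\end{proof}

We leave open whether Theorem \ref{thm:2}(a) holds in the $C^r$ topology when $r\ge3$ and $d\ge3$.

\section{The boundary map at non-smooth boundaries}\label{sec:2}

Balls $B_r(x)$ are open, and $c,C$ denote positive constants which may change from line to line. Closeness of systems in $C^1$ refers to a compact neighbourhood of the sets under consideration.

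We have $\beta=\phi_\e\circ\hat f$, where $\hat f(x,m)=(f(x),n)$ is the lift of $f$ to unit normals and $\phi_\e(x,n)=(x+\e n,n)$. In particular, replacing $f$ by $f\circ S$ replaces $\beta$ by $\beta\circ\hat S$. If $(y,n)=\beta(x,m)$, then
\begin{equation}\label{eq:basic}
f(x)=y-\e n,\qquad f'(x)^Tn=\lambda(x,m)\,m .
\end{equation}
The function $|f(\cdot)-y|^2$ has a locally Lipschitz gradient, equal to $-2\e\lambda m$ at $x$. So there is $r_0\in(0,\e]$, uniform for $y$ and $\e$ in compact sets, such that
\begin{equation}\label{eq:ball}
B_{r_0}(x+r_0m)\subset f^{-1}(B_\e(y)).
\end{equation}

The backward invariance in the next lemma was observed in \cite{LRT}. The estimate is a version of Mather's Lipschitz graph property.

\begin{lemma}\label{lem:geom}
Let $M$ be invariant. Then $\partial M\subset\pi\Lambda$ and $\beta^{-1}\Lambda\subset\Lambda$. If $(x,m)\in\beta^{-1}\Lambda$, then $B_{r_0}(x+r_0m)\cap M=\emptyset$ and
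\begin{equation}\label{eq:lip}
r_0|n-m|\le3|y-x|\quad\text{for all }(y,n)\in\Lambda .
\end{equation}
In particular, $(x,m)$ is the only point of $\Lambda$ over $x$.
\end{lemma}

\begin{proof}
The first inclusion follows from $M=F(M)$. Let $\beta(x,m)=(y',n')\in\Lambda$. Then $x\in M$ and $B_\e(y')$ misses $f(M)$. By \eqref{eq:ball}, $B_{r_0}(x+r_0m)$ misses $M$, so $x\in\partial M$. For $(y,n)\in\Lambda$ the ball $B_{r_0}(y-r_0n)$ lies in $M$. Disjointness of the two balls gives
\[
r_0^2|n-m|^2\le|x-y|^2+2r_0(x-y)\cdot(m+n).
\]
Taking $y=x$ shows that $(x,m)\in\Lambda$. For general $(y,n)\in\Lambda$ we therefore have $|y-x+\e m|\ge\e$, that is, $2\e(x-y)\cdot m\le|x-y|^2$. The right-hand side above is then at most $3|x-y|^2+2r_0|x-y||n-m|$, which yields \eqref{eq:lip}.
\end{proof}

We refer to $B_\e(y-\e n)\subset M$ as the \emph{interior ball} at $(y,n)\in\Lambda$, and to $B_{r_0}(x+r_0m)$ as the \emph{exterior ball} at $(x,m)\in\beta^{-1}\Lambda$. The set $\cA$ is nonempty, it is the largest $\beta$-invariant subset of $\Lambda$, and it is a Lipschitz graph over $\pi\cA\subset\partial M$.

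Next we collect the semicontinuity properties that we need (cf.~\cite{LRR,ZH}).

\begin{lemma}\label{lem:soft}
\begin{itemize}
\item[(a)] A forward invariant set contains a minimal invariant set, and it contains every minimal invariant set that it meets. A compact set contains only finitely many minimal invariant sets.
\item[(b)] Let $(f_j,\e_j)\to(f,\e)$ in $C^1$, let $M_j$ be invariant for $(f_j,\e_j)$, and let $M_j\to M$. Then $M$ is invariant. Limits of points of $\Lambda(M_j)$ lie in $\Lambda(M)$, the same holds for $\cA$, and $\limsup\chi(M_j)\le\chi(M)$. If $M$ is regular, so is $M_j$ for large $j$.
\item[(c)] Let $U$ be trapping, and suppose that each of the minimal invariant sets $M^1,\dots,M^k$ in $U$ has arbitrarily small trapping neighbourhoods. Then nearby systems have exactly $k$ minimal invariant sets in $U$, and these tend to $M^1,\dots,M^k$ as the perturbation tends to zero.
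\end{itemize}
\end{lemma}

\begin{proof}
(a) By Zorn's lemma there is a minimal forward invariant subset, and it equals its image. So the minimal invariant sets are the minimal forward invariant sets. A nonempty intersection of forward invariant sets is forward invariant, which gives the second claim. Hence distinct minimal sets are disjoint, and each contains an $\e$-ball.

(b) The image $F_{f,\e}(A)$ is continuous in $(f,\e,A)$, and the conditions defining $\Lambda$ are closed. The boundary maps and the functions $\lambda$ converge uniformly, so full orbits and invariant measures pass to the limit. A relation $0=\sum\alpha_in_i$ with convex weights needs at most $d+1$ terms, and passes to the limit too.

(c) Trapping sets remain trapping under perturbation, so there is a minimal set in a small neighbourhood of each $M^i$. Let $M_j\subset U$ be minimal for systems tending to $(f,\e)$, with $M_j\to M'$. Then $M'$ contains some $M^i$. For large $j$ the set $M_j$ meets, and hence lies in, any given trapping neighbourhood of $M^i$. Thus $M'=M^i$. Two minimal sets of one system that are both Hausdorff close to $M^i$ have intersecting images, so they coincide.
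\end{proof}

The following lemma relates $\chi$ to the growth of $M$ with the noise amplitude.

\begin{lemma}\label{lem:growth}
Let $M$ be invariant for $(f,\e)$, and let $M'\supset M$ be forward invariant for $(f,\e+\Delta)$, where $\Delta\ge0$. For $z\in\cA(M)$ put $s(z)=d(\pi z,\R^d\setminus M')$. Then
\begin{equation}\label{eq:growth}
s(\beta z)\ge\Delta+\lambda(z)s(z)-Cs(z)^2 .
\end{equation}
If $\Delta>0$, then moreover:
\begin{itemize}
\item[(a)] $\chi(M)\le C\,d_H(M,M')$, provided that $d_H(M,M')\le c$;
\item[(b)] if $\chi(M)\ge0$, then $d_H(M,M')\ge c\Delta^{1/2}$ and $\operatorname{vol}(M'\setminus M)\ge c\Delta^{(d+1)/4}$.
\end{itemize}
The constants depend only on $f$, a lower bound for $\e$, and a compact set containing $M'$.
\end{lemma}

\begin{proof}
Let $z=(x,m)$, $\beta z=(y,n)$ and $0\le\tau\le s(z)$. Then $x+\tau m\in M'$. Apply the inequality $|\e n-\xi|\le\e-n\cdot\xi+|\xi|^2/(2\e)$ to $\xi=f(x+\tau m)-f(x)$. By \eqref{eq:basic},
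\begin{equation}\label{eq:push}
|y-f(x+\tau m)|\le\e-\lambda(z)\tau+C\tau^2 .
\end{equation}
Since $B_{\e+\Delta}(f(x+\tau m))\subset M'$, this proves \eqref{eq:growth}. With $\tau=0$ it gives $s\ge\Delta$ on $\cA$.

Let $\Delta>0$ and $\bar s=\max_\cA s$. The exterior balls show that $d_H(M,M')\ge\min(\bar s,r_0)$. For small $\bar s$, \eqref{eq:growth} gives $\log s\circ\beta-\log s\ge\log\lambda-C\bar s$. Integration against invariant measures proves (a).

If $C\bar s^2<\Delta$, then $\log s\circ\beta-\log s>\log\lambda$, and so $\chi(M)<0$. Hence $\chi(M)\ge0$ implies $\bar s\ge c\Delta^{1/2}$, which is the first claim of (b). Now use \eqref{eq:push} at a maximum point of $s$, with $\tau$ a small multiple of $\Delta^{1/2}$. The ball $B_\e(f(x+\tau m))\subset M'$ overlaps the exterior ball at $\beta z$ to a depth at least $c\Delta^{1/2}$. Their intersection therefore contains a lens of thickness $c\Delta^{1/2}$ and radius $c\Delta^{1/4}$, and it lies in $M'\setminus M$.
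\end{proof}

\section{Contraction and Persistence of Minimal Invariant Sets}\label{sec:3}

We prove Theorem \ref{thm:1} in the following form.

\begin{theorem}\label{thm:persist}
Let $M$ be a minimal invariant set of $(f,\e)$.
\begin{itemize}
\item[(a)] Suppose that $M$ is contracting. There are a trapping neighbourhood $U$ of $M$ and $\theta<1$ such that every system $C^1$-close to $(f,\e)$ has exactly one invariant set $\tilde M$ in $U$. This set is minimal and contracting, and $d_H(\tilde F^k(U),\tilde M)\le C\theta^k$. For two such systems,
\[
d_H(M_1,M_2)\le C\big(\|f_1-f_2\|_{C^0(U)}+|\e_1-\e_2|\big).
\]
\item[(b)] If $M$ is also regular, then $\tilde M$ is regular, has Lipschitz boundary, and is ambient isotopic to $M$.
\item[(c)] If $M$ is not contracting, then $d_H(M,M')\ge c\Delta^{1/2}$ for all small $\Delta>0$ and all invariant sets $M'$ of $(f,\e+\Delta)$.
\end{itemize}
\end{theorem}

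We first turn contraction on average into contraction in one step.

\begin{lemma}\label{lem:gauge}
If $M$ is contracting, there are $\theta<1$ and a smooth function $\ell>0$ on $\R^d$, constant outside a compact set, such that $\lambda(x,m)\ell(x)<\theta\ell(y)$ whenever $\beta(x,m)=(y,n)\in\Lambda$.
\end{lemma}

\begin{proof}
Choose $e^{\chi(M)}<\theta<1$. All invariant measures of $\beta^{-1}:\Lambda\to\Lambda$ live on $\cA$. So the long Birkhoff averages of $\log\lambda$ are uniformly at most $\chi(M)+o(1)$, and
\[
\ell_0(z):=1+\sum_{k\ge1}\theta^{-k}\lambda(\beta^{-1}z)\cdots\lambda(\beta^{-k}z)
\]
is continuous on $\Lambda$. It satisfies $\theta\ell_0(\beta z)=\theta+\lambda(z)\ell_0(z)$ for $z\in\beta^{-1}\Lambda$. The fibrewise maximum of $\ell_0$ is upper semicontinuous on $\pi\Lambda$, hence a decreasing limit of continuous functions. By Lemma \ref{lem:geom} its restriction to $\pi\beta^{-1}\Lambda$ is continuous, so the convergence there is uniform by Dini's theorem. A late term of the sequence satisfies the required strict inequality. Extend it to $\R^d$ and smooth it.
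\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persist}]
(a) We claim that the following holds for some $\delta_0>0$. Let $(\tilde f,\tilde\e)$ be $\delta_0$-close to $(f,\e)$ in $C^1$, let $\tilde M$ be an invariant set of it with $d_H(\tilde M,M)\le\delta_0$, and put $V=d(\cdot,\tilde M)/\ell$. If $d(x,\tilde M)\le\delta_0$ and $|y-\tilde f(x)|\le\tilde\e+\delta$ with $0\le\delta\le\delta_0$, then
\begin{equation}\label{eq:lyap}
V(y)\le\theta V(x)+\delta/\min\ell .
\end{equation}

We always have $d(y,\tilde M)\le d(\tilde f(x),\tilde f(\tilde M))+\delta$. Suppose that \eqref{eq:lyap} fails along a sequence with $\delta_0\to0$. Then $x,y\notin\tilde M$. Write $x=p+sm$, where $p$ is a nearest point of $\tilde M$ and $s=d(x,\tilde M)$. An interior ball at $p$ is tangent to $B_s(x)$, so $(p,m)\in\Lambda(\tilde M)$. Pass to limits $(p,m)\to(p_*,m_*)\in\Lambda$ and $y\to y_*$. Then $d(y_*,f(M))\ge\e\ge|y_*-f(p_*)|$, so $(y_*,n_*)\in\Lambda$ for $n_*=(y_*-f(p_*))/\e$. By the uniqueness in Lemma \ref{lem:geom}, $\beta(p_*,m_*)=(y_*,n_*)$.

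Let $\lambda_*=\lambda(p_*,m_*)$, and choose $\lambda'>\lambda_*$ with $\lambda'\ell(p_*)<\theta\ell(y_*)$. The point $x'=x-\lambda'sf'(p_*)^{-1}n_*$ satisfies
\[
|x'-p|=O(s),\qquad (x'-p)\cdot m=(1-\lambda'/\lambda_*+o(1))s.
\]
So it eventually lies in the interior ball at $(p,m)$. Hence $d(\tilde f(x),\tilde f(\tilde M))\le|\tilde f(x)-\tilde f(x')|=(\lambda'+o(1))s$. This gives \eqref{eq:lyap}, a contradiction, and the claim follows.

For the unperturbed system, \eqref{eq:lyap} shows that the small sublevel sets of $V$ are trapping. Let $U\subset B_{\delta_0/2}(M)$ be one of them containing no other minimal set. By Lemma \ref{lem:soft}, every nearby system has a contracting minimal set $\tilde M\subset U$ with $d_H(\tilde M,M)<\delta_0/2$. By \eqref{eq:lyap} with $\delta=0$ it attracts $U$ exponentially. Every invariant set in $U$ is therefore contained in $\tilde M$, and equals it by minimality. For two systems at $C^0$ distance $\delta$, \eqref{eq:lyap} gives $\max_{M_2}V_1\le\theta\max_{M_2}V_1+C\delta$, where $V_1=d(\cdot,M_1)/\ell$. Together with the symmetric inequality this is the Lipschitz estimate.

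\medskip
\noindent(b) By regularity and a partition of unity, there is a smooth compactly supported vector field $Z$ with $Z(y)\cdot n>0$ for all $(y,n)\in\Lambda$. Since $\cA$ is a graph, we can multiply $Z$ by a positive smooth function so that $Z\cdot n$ is uniformly close to $\ell$ on $\cA$. Then
\begin{equation}\label{eq:Z}
\lambda(x,m)\,Z(x)\cdot m<\theta\,Z(y)\cdot n\quad\text{for }\beta(x,m)=(y,n)\in\cA .
\end{equation}
Let $D=d(\cdot,f(M))$. Where $D$ is positive and differentiable, its gradient is the unit vector pointing away from the nearest point. By compactness, $Z\cdot\nabla D\ge c$ almost everywhere on a band $\{|D-\e|<\delta\}$. The same bound holds on this band for $\tilde D=d(\cdot,\tilde f(\tilde M))$, if the perturbation is small. In particular $\pi\Lambda=\{D=\e\}=\partial M$.

A sufficiently fine mollification of $D$ also increases along $Z$ on a fixed smaller band. Its $\e$-level set $\mathbb S$ is thus a smooth compact hypersurface, and the flow of $Z$ defines a smooth embedding
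\[
\Psi:\mathbb S\times(-v_0,v_0)\to\R^d
\]
onto a neighbourhood of $\partial M$. In these \emph{collar coordinates} $(x,v)$, the functions $D$ and $\tilde D$ are Lipschitz and increase in $v$ at rate at least $c$. So $M$ and $\tilde M$ are given by $v\le u(x)$ and $v\le\tilde u(x)$ with Lipschitz functions $u,\tilde u$, and they agree outside the collar. This gives the isotopy, and regularity of $\tilde M$ follows from Lemma \ref{lem:soft}(b). We note for later use that, by (a),
\begin{equation}\label{eq:u}
\|\tilde u-u\|_{C^0}\le C\big(\|\tilde f-f\|_{C^0(U)}+|\tilde\e-\e|\big).
\end{equation}

\noindent(c) We may assume that $M'$ is close to $M$. Then their images meet, so $M'\supset M$ by Lemma \ref{lem:soft}(a). Now apply Lemma \ref{lem:growth}(b).
\end{proof}

\section{Density of Contraction}\label{sec:4}

We will use Ilmanen's lemma in the following form \cite{Ber}. If $\varphi_-\le\varphi_+$ on $\R^d$, with $\varphi_-+|x|^2$ convex and $\varphi_+-|x|^2$ concave, then there is a function $\varphi$ with Lipschitz gradient such that $\varphi_-\le\varphi\le\varphi_+$.

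\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) Openness follows from Theorem \ref{thm:persist}(a) and Lemma \ref{lem:soft}(c). Density is proved in three steps.

\emph{Step 1: making $\chi\le0$.} For a rational point $p\in Q$, let $R_\e(p)$ be the smallest forward invariant set containing $p$. It increases with $\e$, so it is Hausdorff continuous outside a countable set of $\e$ (cf.~\cite{CK}). Change $\e$ slightly so that it is a continuity point for all rational $p$. Each minimal set $M\subset Q$ equals some $R_\e(p)$. The sets $R_{\e+\Delta}(p)$ are trapping for $(f,\e)$ and shrink to $M$ as $\Delta\downarrow0$. Hence $\chi(M)\le0$ by Lemma \ref{lem:growth}(a), and Lemma \ref{lem:soft}(c) applies to $Q$. It now suffices to make the continuation of one such $M$ contracting, by a $C^2$-small perturbation supported near $M$.

\emph{Step 2: a perturbation that preserves $M$.} Take $r_0$ valid on a large neighbourhood of $Q$, and let
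\[
K_+=\{x:\overline{B_{r_0}(x)}\subset M\},\qquad K_-=\{x:d(x,M)\ge r_0\}.
\]
These sets are at distance at least $2r_0$. So Ilmanen's lemma applies to $\varphi_-=r_0^2-d(\cdot,K_-)^2$ and $\varphi_+=d(\cdot,K_+)^2-r_0^2$. The resulting function $\varphi$ has three properties.
\begin{itemize}
\item[(1)] $\varphi\le0$ on $M$, because $M$ is a union of closed $r_0$-balls.
\item[(2)] If $(x,m)\in\beta^{-1}\Lambda$, then $\varphi(x)=0$ and $\nabla\varphi(x)=2r_0m$. Indeed $x\mp r_0m\in K_\pm$, so $\varphi$ lies between two quadratic functions with this $1$-jet at $x$.
\item[(3)] If $x\in Q$ and $\varphi(x)\le0$, then $F(x)\subset M$. Otherwise $x\in f^{-1}(B_\e(y))$ for some $y\notin M$. This set misses $M$, and by \eqref{eq:ball} it is a union of open $r_0$-balls. Hence $\varphi_-(x)>0$, a contradiction.
\end{itemize}
By \eqref{eq:lip} there are a smooth vector field $Z$ and a cutoff function $\zeta\ge0$, equal to $1$ on $\pi\cA$ and supported near this set, such that $Z(y)\cdot n>0$ whenever $(y,n)\in\Lambda$ and $y\in\operatorname{supp}\zeta$. Let $S_t$ be the flow of $-\zeta\varphi Z$, and let $f_t=f\circ S_t$ for small $t>0$. Then $f_t-f$ has compact support and tends to $0$ in the $C^{1,1}$ norm.

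The flow preserves $\{\varphi\le0\}$. By (1) and (3), $M$ is forward invariant for $(f_t,\e)$, so its continuation $M_t$ lies in $M$. By (1) and Lemma \ref{lem:soft}(b), at each point of $\partial M_t$ the reversed field $\zeta\varphi Z$ vanishes or points strictly into an interior ball of $M_t$. Therefore $S_{-t}(M_t)\subset M_t$, and
\[
F_{f,\e}(M_t)=F_{f_t,\e}(S_{-t}M_t)\subset M_t.
\]
Minimality of $M$ gives $M_t=M$.

\emph{Step 3: the new exponent.} Let $\beta_t,\lambda_t,\cA_t,\chi_t$ refer to $M$ as an invariant set of $(f_t,\e)$. If $(y,n)\in\cA_t$, then $M$ has an exterior ball at $y$ with normal $n$, so $(y,n)\in\Lambda$. Put $(x,m)=\beta^{-1}(y,n)$ and $\kappa=2r_0\zeta(x)Z(x)\cdot m$. By (2), $S_t(x)=x$ and $S_t'(x)^Tm=e^{-\kappa t}m$. Hence
\[
\beta_t(x,m)=(y,n),\qquad\lambda_t(x,m)=e^{-\kappa t}\lambda(x,m).
\]
So $\cA_t$ is a $\beta$-invariant subset of $\Lambda$ on which $\beta_t=\beta$. It lies in $\cA$, where $\kappa\ge c$. Thus $\chi_t(M)\le\chi(M)-ct<0$.

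Finally, mollify $f_t-f$. This produces $C^2$-diffeomorphisms that are $C^2$-close to $f$ and arbitrarily $C^1$-close to $f_t$. By Theorem \ref{thm:persist}(a), their continuations of $M$ are contracting.

\medskip
\noindent(b) There is a finite set that meets every minimal invariant set in $Q$, for every $\e\in I$. Fix one of its points. The minimal sets $M_\e\subset Q$ containing this point, for those $\e$ for which they exist, increase with $\e$ by Lemma \ref{lem:soft}(a). We bound the size of a $\Delta$-separated set of bad values of $\e$.

If $M_\e$ is not contracting and $\e'\ge\e+\Delta$, then $M_{\e'}\setminus M_\e$ has area at least $c\Delta^{3/4}$ by Lemma \ref{lem:growth}(b). So there are at most $C\Delta^{-3/4}$ such values.

For non-regular sets we adapt the estimates of Ferry \cite{Fer} and Fu \cite{Fu} for critical values of a distance function. For each such $\e$ choose $(y,n_i)\in\Lambda(M_\e)$, $i=1,2,3$, and convex weights with $\sum\alpha_in_i=0$ and $\alpha_1\ge1/3$. Let $y'$ be the point chosen for $\e'\ge\e+\Delta$, and let $\xi=y'-y$. Since $y-\e n_i\in f(M_{\e'})$, we have $|\xi|^2+2\e\,n_i\cdot\xi\ge\e'^2-\e^2$ for all $i$. Together with $\sum\alpha_in_i=0$ this gives
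\[
|\xi|^2\ge2\e\Delta,\qquad|n_1\cdot\xi|\le|\xi|^2/\e .
\]
Divide the values into a bounded number of classes, in each of which $y$ lies in a small disc and $n_1$ is close to a fixed unit vector $e$. Within a class $|e\cdot\xi|\le|\xi|/2$, so the numbers $e^\perp\cdot y$ are $c\Delta^{1/2}$-separated. Hence there are at most $C\Delta^{-1/2}$ such values.
\end{proof}

\section{A Closing Lemma for the Boundary Map}\label{sec:5}

From now on $d=2$, $f$ is at least $C^2$, and $M$ is a contracting and regular minimal invariant set. Its boundary is a finite union of disjoint Jordan curves. We identify it with $\mathbb S$ by $\gamma(x)=\Psi(x,u(x))$, and do the same for nearby systems. Call $x$ a \emph{predecessor} of $y$ if $\beta(x,m)=(y,n)\in\Lambda$ for some $m,n$. Every boundary point has a predecessor, and is a predecessor of at most one point. The next lemma has a counterpart for conservative twist maps, cf.~\cite{DS,Zav}.

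\begin{lemma}\label{lem:circle}
For each boundary circle $\Sigma$, the predecessors of points of $\Sigma$ lie on a single boundary circle $\Sigma^-$. There is a continuous monotone map $g:\Sigma^-\to\Sigma$ of degree $\pm1$ which sends each predecessor of $y\in\Sigma$ to $y$, and is constant on the arcs free of such predecessors. It depends continuously on the system.
\end{lemma}

\begin{proof}
The sets $M$ and $f(M)$ have the same finite number of components, and each component of $M$ contains a component of $f(M)$. So it contains exactly one. Let $f(M_0)$ be the one inside the component containing $\Sigma$. Then $\Sigma$ lies in one component of $(\R^2\cup\{\infty\})\setminus f(M_0)$. This component is a disc bounded by a single curve $f(\Sigma^-)$.

For $(y,n)\in\Lambda$ with $y\in\Sigma$, the open segment from $y-\e n$ to $y$ misses both $f(M)$ and $\partial M$. So it crosses the annulus between $f(\Sigma^-)$ and $\Sigma$. An inner point of such a segment has a unique nearest point in $f(M)$, and this point determines the segment by Lemma \ref{lem:geom}. Hence distinct segments meet at most at their endpoints on $\Sigma$. It follows that the map $y-\e n\mapsto y$ weakly preserves the cyclic order, when the two sides of the annulus are given parallel orientations. It is continuous on a closed set and onto $\Sigma$. So the two ends of each complementary arc have the same image, and we extend the map by that constant. Composing with $f$ gives $g$.

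By Lemma \ref{lem:soft}(b), the assignment $\Sigma\mapsto\Sigma^-$ is locally constant. For all but countably many $y$ the set $g^{-1}(y)$ is a point, and the perturbed predecessors of $y$ converge to it. By monotonicity the perturbed maps converge uniformly to $g$.
\end{proof}

A \emph{cycle} is a periodic orbit of $\Sigma\mapsto\Sigma^-$. Every backward orbit in $\Lambda$ eventually lies over a cycle. The set $\pi\cA$ is contained in the union of the cycles and meets each of their circles, and $g$ is a self-map of this union.

Call a cycle \emph{oriented} if its return map has degree $+1$. In this case we identify its circles with copies of $\R/\mathbb Z$ so that $g$ is nondecreasing, and lift $g$ to the corresponding disjoint union of lines. Points of these lines are treated as real numbers. The rotation number $\rho=\lim g^j(x)/j$ depends continuously on the system, and it is rational exactly when $g$ has a periodic point on the cycle.

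\begin{prop}[Closing lemma]\label{prop:closing}
Suppose that an oriented cycle has irrational rotation number $\rho$. There is a $C^\infty$ family of diffeomorphisms $S_t$, supported in a fixed compact set and with $S_0=\mathrm{id}$, such that the rotation number for $(f\circ S_t,\e)$ is less than $\rho$ for all small $t>0$.
\end{prop}

Parts (a)--(c) of the proof construct the perturbation, and (d) estimates its effect. Parts (e) and (f) compare the old and new orbits by a crossing argument in the spirit of Aubry and Le Daeron \cite{ALD}.

\begin{proof}
Let $A$ be the lift of the part of $\pi\cA$ on the cycle, and let $\Gamma=\{(x,g(x)):x\in A\}$. By \eqref{eq:lip}, $g|_A$ is an increasing Lipschitz bijection of $A$. All neighbourhoods of $\Gamma$, and all functions on them, will be invariant under $(x,y)\mapsto(x+1,y+1)$.

\medskip
\noindent(a) \emph{A generating function.} The interior and exterior balls show that $u$ is differentiable on $A$. Wherever $u$ is differentiable, the outer normal to $\partial M$ belongs to $\Lambda$. So by \eqref{eq:lip},
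\begin{equation}\label{eq:du}
|u'(x)-u'(x_0)|\le C|x-x_0|\quad\text{for }x_0\in A\text{ and almost every }x.
\end{equation}
For $(x,y)$ near $\Gamma$ and $v$ near $u(x)$, let $G=G(x,v,y)$ be the solution near $u(y)$ of
\[
|\Psi(y,G)-f(\Psi(x,v))|=\e .
\]
It exists and is $C^2$, since $Z\cdot n>0$. On $\Gamma$, with $v=u(x)$, \eqref{eq:basic} gives $G_v=\lambda\,(Z\cdot m)/(Z\cdot n)$. By \eqref{eq:Z} we may assume that $0<G_v<\theta$ on the closure of the domain.

Put $T(x,y)=G(x,u(x),y)$. Invariance of $M$ gives
\begin{equation}\label{eq:var}
T(x,y)\le u(y),\quad\text{with equality if $x$ is a predecessor of $y$}.
\end{equation}
Write $\e n=\Psi(y,T)-f(\gamma(x))$, so that $T_x=n\cdot(f\circ\gamma)'(x)/(n\cdot Z)$. On $\Gamma$ we have $T_x=0$ and $T_y=u'(y)$. Differentiating in $y$, we obtain on $\Gamma$
\begin{equation}\label{eq:twist}
G_v\,\partial_y(G_x/G_v)=G_{xy}+G_{vy}u'(x)=\frac{\gamma'(y)\cdot(f\circ\gamma)'(x)}{\e\,n\cdot Z}>0 .
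\end{equation}
Indeed, both tangent vectors are orthogonal to the segment from $f(\gamma(x))$ to $\gamma(y)$. They point to the same side of it, because the two sides of the annulus in Lemma \ref{lem:circle} have parallel orientations. By \eqref{eq:du} and \eqref{eq:twist}, on all sufficiently small squares centred on $\Gamma$,
\begin{equation}\label{eq:super}
T(x,y)-T(x',y)\ \text{ is nondecreasing in $y$ whenever }x'\le x .
\end{equation}

Fix a small $\eta>0$. In the rest of the proof, the constants $C$ do not depend on $\eta$ or on the objects chosen in terms of $\eta$.

\medskip
\noindent(b) \emph{An almost linearising function.} Extend $g|_A$ affinely across the gaps of $A$ to a homeomorphism $\bar g$. Its rotation number is $\rho$. So it is uniquely ergodic on the cycle, and there is a continuous nondecreasing function $h$ on each line such that $h\circ\bar g=h+\rho$ and $\xi=\mathrm{id}-h$ is $1$-periodic. Consider the Fej\'er sum
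\[
H_0=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\bar g^{\,j}.
\]
Then $H_0-\mathrm{id}$ is nondecreasing and $H_0(x+1)=H_0(x)+N$. Since $\bar g^{\,j}=h+j\rho+\xi\circ\bar g^{\,j}$,
\[
H_0\circ\bar g-H_0=N\rho+\frac1N\sum_{j=1}^N\xi\circ\bar g^{\,j}-\frac1N\sum_{j=1-N}^0\xi\circ\bar g^{\,j}.
\]
The two averages converge uniformly to the same constant. Take $N$ large and mollify $H_0$. We obtain a smooth function $H$ with $H'\ge1$ such that
\[
\psi_*(x,y):=N\rho+H(x)-H(y)\quad\text{satisfies}\quad|\psi_*|<\eta\ \text{ on }\Gamma .
\]

\noindent(c) \emph{The perturbation.} In this part the derivatives of $G$ are evaluated at $(x,u(x),y)$. We construct smooth periodic functions $a,b$ and a neighbourhood $\cN$ of $\Gamma$ such that $\psi:=a(x)G_v+b(x)G_x$ satisfies
\begin{equation}\label{eq:psi}
|\psi|\le C\eta\ \text{ on }\cN,\qquad\psi-\psi_*\ \text{ is $C\eta$-Lipschitz on }\cN .
\end{equation}
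Write $\psi-\psi_*=G_v(a-E)$, where $E=(\psi_*-bG_x)/G_v$. By \eqref{eq:twist}, the equation $E_y=0$ on $\Gamma$ determines $b$ as a continuous function on $A$. Choose a smooth $b$ so close to this function that $|E_y|<\eta$ on $\Gamma$.

Let $\cN$ be the $\delta$-neighbourhood of $\Gamma$, with $\delta$ small. Working modulo $1$, take a maximal $\delta$-separated set $\{x_i\}\subset A$. Take smooth functions $0\le\varphi_i\le1$, supported within $3\delta$ of $x_i$, with $|\varphi_i'|\le C/\delta$ and $\sum\varphi_i=1$ within $\delta$ of $A$. Put $p_i=(x_i,g(x_i))$ and
\[
E_i(x)=E(p_i)+E_x(p_i)(x-x_i),\qquad a=\sum\varphi_iE_i .
\]
Since $g|_A$ is Lipschitz, the part of $\cN$ over $\operatorname{supp}\varphi_i$ lies in $B_{C\delta}(p_i)$. If $\delta$ is small, \eqref{eq:du} shows that $E_i-E$ is $2\eta$-Lipschitz on this ball. It vanishes at $p_i$, so it is bounded there by $C\eta\delta$. The supports have bounded overlap. Hence $a-E=\sum\varphi_i(E_i-E)$ is $C\eta$-Lipschitz and bounded by $C\eta\delta$ on $\cN$. For small $\delta$ this proves \eqref{eq:psi}.

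In collar coordinates define $S_t(x,v)=(x+tb(x),v+ta(x))$ near the cycle, and cut off the displacement in $v$. A tilde will refer to the system $(f\circ S_t,\e)$, with $t>0$ small. Its generating function is $G_t(x,v,y)=G(x+tb(x),v+ta(x),y)$. So \eqref{eq:var} holds for $\tilde u$ and $\tilde T(x,y)=G_t(x,\tilde u(x),y)$. By Lemma \ref{lem:soft}(b), $\tilde\Gamma$ lies in any given neighbourhood of $\Gamma$ once $t$ is small.

\medskip
\noindent(d) \emph{The displacement of the boundary.} Put $w=(\tilde u-u)/t$ and $\Theta=(\tilde T-T)/t$. By \eqref{eq:u}, $w$ stays bounded as $t\to0$. We have
\begin{equation}\label{eq:Theta}
\Theta(x,y)=\psi_t(x,y)+\int_0^{w(x)}\partial_vG_t(x,u(x)+t\tau,y)\,d\tau,
\end{equation}
where $\psi_t=(G_t-G)(x,u(x),y)/t$ tends to $\psi$ in the Lipschitz norm. For small $t$ the integrand lies in $(0,\theta)$ and is $C$-Lipschitz in $(x,y)$. Let $x$ and $\tilde x$ be predecessors of $y$ for the two systems. By \eqref{eq:var},
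\begin{equation}\label{eq:sand}
\Theta(x,y)\le w(y),\qquad w(y)\le\Theta(\tilde x,y),
\end{equation}
each inequality being valid when the pair in it is near $\Gamma$.

Let $\omega$ be the upper limit of $|w(y)|$ as $t\to0$ and $d(y,A)\to0$. In this limit both $(x,y)$ and $(\tilde x,y)$ approach $\Gamma$, by Lemmas \ref{lem:geom} and \ref{lem:soft}(b). So \eqref{eq:psi}--\eqref{eq:sand} give $\omega\le C\eta+\theta\omega$. After shrinking $\cN$, we therefore have $|w(x)|\le C\eta$ for $(x,y)\in\cN$ and small $t$. Now \eqref{eq:psi} and \eqref{eq:Theta} yield, for $(x,y)$ and $(x',y')$ in $\cN$ with $x,x'$ on the same line,
\begin{equation}\label{eq:key}
\begin{split}
\Theta(x,y)-\Theta(x',y')\ge{}&H(x)-H(x')-H(y)+H(y')\\
&-\sigma\big(|x-x'|+|y-y'|\big)+\theta\min\{w(x)-w(x'),0\},
\end{split}
\end{equation}
where $\sigma=C\eta$. We take $\eta$ so small that $\kappa:=1-\sigma-\theta(1+\sigma)>0$.

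\medskip
\noindent(e) \emph{Perturbed orbits cannot overtake.} We show that for $x\in A$ and $\tilde x\in\tilde A$ on the same line,
\begin{equation}\label{eq:order}
\tilde x<x\quad\Longrightarrow\quad\tilde g(\tilde x)<g(x).
\end{equation}
Write $y=g(x)$ and $\tilde y=\tilde g(\tilde x)$. Note that $(\tilde x,\tilde y)$ is close to the graph of the increasing homeomorphism $\bar g$. So if $(x-\tilde x)(y-\tilde y)\le0$, then $(\tilde x,\tilde y)$ is close to $(x,y)$, uniformly as $t\to0$. In that case \eqref{eq:var}, \eqref{eq:super} and \eqref{eq:key} apply on the rectangle spanned by these two points.

For $\tilde x<x$ define
\[
\Omega(\tilde x,x)=w(x)-w(\tilde x)+(1+\sigma)\big(H(x)-H(\tilde x)\big).
\]
We claim that $\Omega\ge0$. Let $\tilde y<y$ be points of $\tilde A$ and $A$, with predecessors $\tilde x$ and $x$. If $\tilde x\ge x$, then \eqref{eq:var} and \eqref{eq:super} give
\begin{align*}
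t\big(w(y)-w(\tilde y)\big)&\ge\tilde T(\tilde x,y)-\tilde T(\tilde x,\tilde y)-T(x,y)+T(x,\tilde y)\\
&\ge t\big(\Theta(\tilde x,y)-\Theta(\tilde x,\tilde y)\big).
\end{align*}
By \eqref{eq:key} and $H'\ge1$, this implies $\Omega(\tilde y,y)\ge0$. If $\tilde x<x$, then $w(y)-w(\tilde y)\ge\Theta(x,y)-\Theta(\tilde x,\tilde y)$ by \eqref{eq:sand}, and \eqref{eq:key} gives
\[
\Omega(\tilde y,y)\ge\kappa\big(H(x)-H(\tilde x)\big)+\theta\min\{\Omega(\tilde x,x),0\}.
\]
Thus $\inf\Omega\ge\theta\min\{\inf\Omega,0\}$. As $\Omega$ is bounded below, the claim follows.

Suppose now that $\tilde x<x$ and $\tilde y\ge y$. By \eqref{eq:super} and \eqref{eq:var},
\[
T(x,\tilde y)-T(\tilde x,\tilde y)\ge T(x,y)-T(\tilde x,y)\ge0\ge\tilde T(x,\tilde y)-\tilde T(\tilde x,\tilde y).
\]
So $\Theta(x,\tilde y)-\Theta(\tilde x,\tilde y)\le0$. But by \eqref{eq:key} and $\Omega\ge0$, this difference is at least $\kappa(H(x)-H(\tilde x))>0$. This contradiction proves \eqref{eq:order}.

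\medskip
\noindent(f) \emph{The rotation number decreases.} Since $\rho$ is irrational, $h(A)=\R$ on each line. Given $\tilde x\in\tilde A$, apply \eqref{eq:order} to points $x\in A$ with $h(x)\downarrow h(\tilde x)$. This gives $h\circ\tilde g-h\le\rho$ on $\tilde A$. The left-hand side is periodic, and its mean with respect to a $\tilde g$-invariant probability measure on $\tilde A/\mathbb Z$ is $\tilde\rho$. Hence $\tilde\rho\le\rho$.

Suppose that $\tilde\rho=\rho$. Then $h\circ\tilde g=h+\rho$ on the support of the measure, so $h$ maps the lifted support onto $\R$ on each line. Only countably many fibres of $h$ are not points. So there are consecutive points $x_{-1},x_0,x_1$ of a $\tilde g$-orbit in the support whose fibres are points. They then belong to $A$ and are also consecutive for $g$.

Both $u$ and $\tilde u$ are differentiable at $x_0$. By \eqref{eq:var}, the functions $T(x_{-1},\cdot)-u$ and $T(\cdot,x_1)$, and their perturbed versions, have local maxima at $x_0$. With \eqref{eq:key} we get
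\begin{gather*}
w'(x_0)=\Theta_y(x_{-1},x_0)\ge-(1+\sigma)H'(x_0),\\
0=\Theta_x(x_0,x_1)\ge(1-\sigma)H'(x_0)+\theta\min\{w'(x_0),0\}\ge\kappa H'(x_0)>0 .
\end{gather*}
This is impossible, so $\tilde\rho<\rho$.
\end{proof}

\section{Hyperbolicity and Singularities of Generic Boundaries}\label{sec:6}

We need two facts about $d\beta$. First, $\beta^*\alpha=\lambda\alpha$ for the contact form $\alpha=n\cdot dx$ \cite[Section 2]{K}. Let $z\in\Lambda$ be fixed by $\beta^q$, and let $\lambda_*$ be the product of $\lambda$ over these $q$ steps. Contraction gives $\lambda_*<1$. The derivative $d\beta^q(z)$ preserves the contact plane $\ker\alpha$, multiplies $d\alpha$ on it by $\lambda_*$, and acts as $\lambda_*$ on the quotient. So its eigenvalues are
\begin{equation}\label{eq:eig}
\lambda_*,\ \mu_1,\ \mu_2,\qquad\text{with }\mu_1\mu_2=\lambda_*<1 .
\end{equation}
Unless some $\mu_i=\pm1$, the point $z$ is therefore a hyperbolic sink or saddle. A saddle has a one-dimensional unstable manifold, and its stable eigenvalues have modulus at most $\lambda_*$.

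Second, the contact plane at $(x_0,n)$ is spanned by $e=(n^\perp,0)$ and the \emph{vertical} vector $e'=(0,n^\perp)$. From $\beta=\phi_\e\circ\hat f$ we see that $d\beta(e')$ is never vertical. The local diffeomorphism
\begin{equation}\label{eq:shear}
S(x)=x+\tfrac12\tau\big((x-x_0)\cdot n^\perp\big)^2n
\end{equation}
has the $1$-jet of the identity at $x_0$, and $d\hat S$ acts at $(x_0,n)$ as the shear $e\mapsto e-\tau e'$, $e'\mapsto e'$.

The proof of the main theorem has four parts: (a) locking the rotation numbers, (b) making the periodic orbits hyperbolic, (c) removing orbits that converge to saddles, and (d) describing the singularities.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\cU\subset\mathcal D^r(Q)$ be open and nonempty. It suffices to find a nonempty open subset on which the first assertion holds everywhere and the second holds residually. We shrink $\cU$ finitely many times without changing notation. By Theorems \ref{thm:2}(b) and \ref{thm:persist} and Lemma \ref{lem:soft}(c), we may assume that the minimal sets in $Q$ form finitely many continuous families over $\cU$, all contracting and regular, with fixed collars and cycles. We treat one family $M$ at a time. Recall that $C^\infty$ systems are dense in $\cU$.

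\medskip
\noindent(a) Consider an oriented cycle and a $C^\infty$ system in $\cU$. If $\rho$ is constant near this system, then it is rational by Proposition \ref{prop:closing}. Otherwise there are arbitrarily close $C^\infty$ systems with a different rotation number. Cutting off the difference outside $Q$ and interpolating linearly, we obtain a path of $C^\infty$ systems in $\cU$ whose ends have different rotation numbers. Choose $p/q$ strictly between them, with $q$ a multiple of the length of the cycle.

Fix a circle $\Sigma$ of the cycle. Let $\cU_+$ and $\cU_-$ be the open sets of systems in $\cU$ for which $g^q-\mathrm{id}-p$ takes a positive, respectively negative, value over $\Sigma$. On $\cU_+\cap\cU_-$ we have $\rho=p/q$. We show that this set is nonempty. The path meets both $\cU_+$ and $\cU_-$. By connectedness, either it meets their intersection or it contains a system with $g^q=\mathrm{id}+p$ over $\Sigma$.

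In the latter case $g$ is injective on the cycle, so every point is a predecessor of its image. Hence the part of $\Lambda$ over $\Sigma$ is a Lipschitz graph of fixed points of $\beta^q$. They are not isolated, so by \eqref{eq:eig} their eigenvalues are $1,\lambda_*,\lambda_*$. By the implicit function theorem the graph is a smooth curve. It is nowhere vertical by \eqref{eq:lip}, so $\Sigma$ is a smooth curve as well. Choose a short arc $J\subset\Sigma$ whose $g$-iterates are disjoint until they return to $J$ by the identity. Let $S$ be a smooth diffeomorphism close to the identity which preserves $M$, fixes $\partial M\setminus J$ pointwise, and moves points of $J$ in both directions. For $(f\circ S,\e)$ the set $M$ is still invariant, so it is its own continuation by Theorem \ref{thm:persist}(a). The new circle map is $g\circ S$, and the new system lies in $\cU_+\cap\cU_-$.

We may thus assume that all oriented cycles have constant rational rotation number on $\cU$. On the other cycles the return map has degree $-1$, and so it has a fixed point. Hence there is $q$ such that, throughout $\cU$, the map $g^q$ sends each circle of each cycle to itself, with degree $1$ and with a fixed point.

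Lift $g^q$ so that it has fixed points. Then its forward orbits and its backward sequences are monotone and bounded, hence convergent. Backward orbits in $\Lambda$ accumulate only on $\cA$, which is a graph. So every backward $\beta^q$-orbit in $\Lambda$, and every forward $\beta^q$-orbit in $\cA$, converges to a fixed point of $\beta^q$.

\medskip
\noindent(b) Fix $\e$ and $k\le q$. A periodic orbit in $\Lambda$ of least period $k$ has distinct base points $x_1,\dots,x_k$, by Lemma \ref{lem:geom}. Consider $k$-tuples of $2$-jets of local diffeomorphisms at distinct points $x_i$, together with unit vectors $n_i$. The cyclic equations $\beta(x_i,n_i)=(x_{i+1},n_{i+1})$ are $3k$ independent conditions: for each $i$ there are two on $f(x_i)$ and one on $f'(x_i)$. They do not involve the second derivatives.

Composing with the maps \eqref{eq:shear} at the points $(x_i,n_i)$, with parameters $\tau_i$, changes only second derivatives. The return map of the contact plane keeps its determinant. Its trace is a polynomial in the $\tau_i$ in which the coefficient of $\tau_1\cdots\tau_k$ is, up to sign, the product of the $e$-components of the vectors $d\beta(e')$. This coefficient is nonzero. So the existence of an eigenvalue $\pm1$ in the contact plane, which means $\operatorname{trace}=\pm(1+\det)$, is one further condition.

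After forgetting the $n_i$, we obtain a semialgebraic set of multijets of codimension at least $2k+1$. This exceeds the dimension $2k$ of the space of base points. By the multijet transversality theorem \cite[Theorem II.4.13]{GG}, a residual set of $C^\infty$ maps avoids it.

So $\cU$ contains a $C^\infty$ system $(f,\e)$ for which all fixed points of $\beta^q$ in $\Lambda$ are hyperbolic, and hence finite in number. By Lemma \ref{lem:soft}(b) we can shrink $\cU$ around it so that all periodic points in $\Lambda$ are among their hyperbolic continuations. This gives Definition \ref{def:MS}(i).

\medskip
\noindent(c) For this system, let $\Pi\subset\partial M$ be the projection of the periodic points in $\Lambda$. Take a smooth function $\zeta\ge0$, compactly supported in the collar, which is positive on $\partial M\setminus\Pi$ and vanishes to infinite order on $\Pi$. Let $S_t$ be the flow of $-\zeta Z$, and let a tilde refer to $(f\circ S_t,\e)$ with $t>0$ small. The periodic orbits and their eigenvalues are unchanged. The set $M$ is forward invariant, so $\tilde M\subset M$. Moreover $\tilde F(M\setminus\Pi)\subset\Int M$.

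Suppose that a non-periodic orbit $(x_k,n_k)$ in $\tilde\cA$ converges to a saddle orbit $(p_k,m_k)$. The latter lies in both $\cA$ and $\tilde\cA$. Let $\chi_*<0$ be the mean of $\log\lambda$ over it, and put $s_k=d(x_k,\R^2\setminus M)$. The point $x_k\in\partial\tilde M$ lies outside the interior ball of $\tilde M$ at $(p_k,m_k)$, which is tangent to the exterior ball of $M$ there. So $s_k\le C|x_k-p_k|^2$. The bound on the stable eigenvalues gives
\[
\limsup_{k\to\infty}\tfrac1k\log s_k\le2\chi_* .
\]
On the other hand $x_k\notin\Pi$, since otherwise the exterior ball of $M$ at $x_k$ would force $(x_k,n_k)$ to be one of the periodic points. Hence $s_{k+1}>0$. Inequality \eqref{eq:growth}, applied to $\tilde M\subset M$ with $\Delta=0$, gives $s_{k+1}\ge(\tilde\lambda(x_k,n_k)-Cs_k)s_k$. Since $s_k\to0$, it follows that $\liminf\frac1k\log s_k\ge\chi_*$. This contradicts $\chi_*<0$.

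Thus $\tilde\cA$ misses a compact fundamental domain of the stable manifold of each saddle. This is an open condition by Lemma \ref{lem:soft}(b). After shrinking $\cU$, Definition \ref{def:MS}(iii) holds throughout.

Now take any system in $\cU$ and a saddle $z_*\in\Lambda$. We claim that
\begin{equation}\label{eq:loc}
\Lambda=W^u_{\rm loc}(z_*)\ \text{ near }z_*,\ \text{ and this curve is not vertical at }z_* .
\end{equation}
Suppose that points of $\Lambda\setminus W^u_{\rm loc}(z_*)$ converge to $z_*$. Their backward $\beta^q$-orbits leave a fixed small neighbourhood of $z_*$ after longer and longer times. A limit of the exit points lies in $\cA\cap W^s(z_*)\setminus\{z_*\}$, which is empty. So $\Lambda\subset W^u_{\rm loc}(z_*)$ near $z_*$. By \eqref{eq:lip}, the points of $\Lambda$ over nearby boundary points approach $z_*$ within a non-vertical cone, so the curve is not vertical at $z_*$. It therefore projects to an embedded arc, which contains the curve $\partial M$ near $\pi z_*$ and so coincides with it there. This proves \eqref{eq:loc}.

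The backward $\beta^q$-orbit of a non-periodic point $z\in\Lambda$ converges to a fixed point, which cannot be a sink. By \eqref{eq:loc}, a whole neighbourhood of $z$ in $\Lambda$ lies in an arc of the unstable manifold of a saddle. This gives Definition \ref{def:MS}(ii) and proves the first assertion of the theorem. It also follows from \eqref{eq:loc} that these unstable manifolds are Legendrian and that their projections lie in $M$.

\medskip
\noindent(d) For each continued saddle choose a compact fundamental domain $J$ of its unstable manifold, depending $C^1$-continuously on the system in $\cU$. For $k\in\mathbb Z$, consider the condition that the unstable manifold is not vertical at any point of $\Lambda\cap\beta^{qk}J$. It is open by Lemma \ref{lem:soft}(b). We show that it is dense.

Start from a $C^\infty$ system. Parametrise the unstable manifold by $z(s)=(y(s),n(s))$, and put $\nu=y'\cdot n^\perp$. The vertical points are the zeros of $\nu$. We first check that a zero with $z(s)\in\Lambda$ is never simple. Take it to be $s=0$ and use the angle of $n$ as parameter. The points $y(s)-\e n(s)=f(\pi\beta^{-1}z(s))$ lie in $f(M)$, so their distance from $y(0)$ is at least $\e$. Since $y'=\nu n^\perp$ and $\nu(0)=0$,
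\[
0\le|y(0)-y(s)+\e n(s)|^2-\e^2=-\tfrac{\e}{3}\nu'(0)s^3+O(s^4)
\]
for both signs of $s$. Thus $\nu'(0)=0$.

Let $z\in\Lambda\cap\beta^{qk}J$ be such a zero. By Lemma \ref{lem:geom}, the points $\pi\beta^{-j}z$, $j\ge1$, are distinct from each other and from the projected saddle orbit, on which they accumulate. Compose $f$ with the map \eqref{eq:shear} at $\beta^{-1}z$, cut off to a neighbourhood of $\pi\beta^{-1}z$ that misses all the other points. The backward orbit of $z$ is unchanged, and so is the tangent to the unstable manifold at $\beta^{-1}z$. This tangent is not vertical, because its image is vertical. The shear adds to it a nonzero multiple of $\tau e'$, and $d\beta(e')$ is not vertical. Hence $\partial_\tau\nu\ne0$ at $z$. This does not depend on the parametrisation, since $\nu=\nu'=0$ there.

By compactness, finitely many such perturbations give a smooth family with a vector parameter $\tau$ and the following property: $d_\tau\nu\neq0$ for small $\tau$ and all $s$ in a neighbourhood $O$ of the set of these zeros. By Sard's theorem, for almost every small $\tau$ all zeros of $\nu$ in $O$ are simple. A vertical point in $\Lambda\cap\beta^{qk}J$ for the perturbed system would have its parameter in $O$, by Lemma \ref{lem:soft}(b), and would be a multiple zero. So there is none, and density is proved.

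Intersecting over $k$ and over the saddles, we obtain a residual subset of $\cU$. For a system in this subset, let $y\in\partial M$ not be the projection of a sink in $\Lambda$. Every point of $\Lambda$ over $y$ has a neighbourhood in $\Lambda$ contained in a non-vertical Legendrian arc of class $C^{r-1}$. So there are finitely many such points. Each arc projects to a curve with a $C^{r-1}$ normal field, that is, to a $C^r$ curve. Near $y$, the boundary lies in the union of these curves. Their normals at $y$ are distinct, and by regularity no two are opposite. So the curves are pairwise transverse, and locally they meet only at $y$. Each of the two sides of $y$ in $\partial M$ therefore follows a single curve. If both follow the same curve, then $\partial M$ is $C^r$ near $y$, and otherwise $y$ is a wedge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALD} S. Aubry and P.Y. Le Daeron, \emph{The discrete Frenkel--Kontorova model and its extensions I}, Physica D 8 (1983), 381--422.

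\bibitem{Ber} P. Bernard, \emph{Lasry--Lions regularization and a lemma of Ilmanen}, Rend. Semin. Mat. Univ. Padova 124 (2010), 221--229.

\bibitem{CK} F. Colonius and W. Kliemann, \emph{The Dynamics of Control}, Birkh\"auser, 2000.

\bibitem{Dav} A.A. Davydov, \emph{Structural stability of control systems on orientable surfaces}, Math. USSR-Sb. 72 (1992), 1--28.

\bibitem{DS} J. Du and X. Su, \emph{Singular dynamics for discrete weak K.A.M. solutions of exact twist maps}, arXiv:2403.01141.

\bibitem{Fer} S. Ferry, \emph{When $\epsilon$-boundaries are manifolds}, Fund. Math. 90 (1976), 199--210.

\bibitem{Fu} J.H.G. Fu, \emph{Tubular neighborhoods in Euclidean spaces}, Duke Math. J. 52 (1985), 1025--1046.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{HY} A.J. Homburg and T.R. Young, \emph{Bifurcations of random differential equations with bounded noise on surfaces}, Topol. Methods Nonlinear Anal. 35 (2010).

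\bibitem{K} K. Kourliouros, J.S.W. Lamb, M. Rasmussen, W.H. Tey, K.G. Timperi and D. Turaev, \emph{Smooth persistence of attractors for set-valued dynamical systems: a boundary map approach}, arXiv:2303.01895.

\bibitem{LRR} J.S.W. Lamb, M. Rasmussen and C.S. Rodrigues, \emph{Topological bifurcations of minimal invariant sets for set-valued dynamical systems}, Proc. Amer. Math. Soc. 143 (2015), 3927--3937.

\bibitem{LRT} J.S.W. Lamb, M. Rasmussen and W.H. Tey, \emph{Bifurcations of the H\'enon map with additive bounded noise}, arXiv:2504.02776.

\bibitem{LRTi1} J.S.W. Lamb, M. Rasmussen and K.G. Timperi, \emph{On boundaries of $\varepsilon$-neighbourhoods of planar sets: singularities, global structure, and curvature}, arXiv:2012.13515.

\bibitem{LRTi2} J.S.W. Lamb, M. Rasmussen and K.G. Timperi, \emph{$\varepsilon$-neighbourhoods in the plane with a nowhere-smooth boundary}, arXiv:2511.09046.

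\bibitem{Pei} M.M. Peixoto, \emph{Structural stability on two-dimensional manifolds}, Topology 1 (1962), 101--120.

\bibitem{RWY} Y. Ruan, K. Wang and J. Yan, \emph{Lyapunov stability and uniqueness problems for Hamilton--Jacobi equations without monotonicity}, arXiv:2501.08556.

\bibitem{Zav} M. Zavidovique, \emph{Discrete and continuous weak KAM theory: an introduction through examples and its applications to twist maps}, arXiv:2308.06356.

\bibitem{ZH} H. Zmarrou and A.J. Homburg, \emph{Bifurcations of stationary measures of random diffeomorphisms}, Ergodic Theory Dynam. Systems 27 (2007), 1651--1692.

\end{thebibliography}

\end{document}
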